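\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\ee}{{\rm e}}
\begin{document}

\title{The One-Loop Vertex Operator of the Magnetic Wormhole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the vertex operator of the magnetic wormhole of three
dimensional Einstein--Maxwell theory through one loop. The coupled
perturbations of the metric and the gauge field are solved exactly, which
gives the couplings of all multipoles of the dual photon. The one-loop
determinant is evaluated in closed form and fixes the modulus of the
normalisation, including its numerical coefficient. Couplings between the
two mouths are also derived for scalars of arbitrary mass and non-conformal
curvature coupling, and for massive spinors.
\end{abstract}

\maketitle

\section{Introduction}

A wormhole which is much smaller than the scale of observation can be
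replaced by a bilocal operator. This observation of Hawking~\cite{haw}
underlies Coleman's treatment of topology change~\cite{col}, and it reduces
the low energy physics of a wormhole to the coefficients in its vertex
operator. For the axionic wormhole~\cite{gs}, Grinstein and
Maharana~\cite{gm} extracted such operators from Green functions, and
Lyons~\cite{lyo} studied them for a massless scalar by means of the
Wheeler--DeWitt equation. Witten~\cite{wit} has recently re-examined the
leading operator and the moduli on which it depends.

The simplest example is the magnetic wormhole of Gupta, Hughes, Preskill and
Wise~\cite{ghpw}. Singh~\cite{singh} showed that its vertex operator is an
exponential of the dual photon, and found the lowest couplings of conformal
scalars and massless spinors. That work leaves the normalisation
undetermined and contains no derivative couplings. It closes with the
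question of massive and non-conformal fields.

The best result on the normalisation known to us is due to Ivo and
Tang~\cite{it}. They proposed to fix it by comparing a sphere carrying a small
handle with a sphere carrying two operator insertions. Assuming a rule for
determinants on manifolds with small handles, they obtained its dependence on
the couplings in odd dimensions. They left open both the numerical
coefficient and a derivation from a regularised determinant.

The aim of this paper is to settle these questions in three dimensions. We
use the matching condition of ref.~\cite{it}, but we evaluate the determinant
itself. For $n$ units of flux and throat radius $a_0$ the normalisation
turns out to be
\[
|c_n|=\frac{2^{1/4}\,\ee^{-5\zeta(3)/8\pi^2}}{\pi\,n\,a_0\,(8\pi G)^5}\;
\ee^{-\pi a_0/G}.
\]
We also find every term in the exponent of the vertex operator which survives
for $a_0\gg G$. This is possible because the dual photon, after mixing with
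the metric, obeys the equation of a scalar with curvature coupling $\xi=2$.

The perturbations of the wormhole are solved in section II. The derivative
couplings are obtained in section III and the normalisation in section IV.
Section V deals with matter fields, and section VI with the scope of the
results.

\section{The Magnetic Wormhole and its Perturbations}

We include a cosmological constant, which will serve as an infrared
regulator. The Euclidean action is
\begin{equation}
I=\int d^3x\sqrt g\left[-\frac{1}{16\pi G}\Big(R-\frac{2}{L^2}\Big)
+\frac{1}{4e^2}F_{\mu\nu}F^{\mu\nu}\right].
\label{act}
\end{equation}
Let $\int_{S^2}F=2\pi n$ with $n>0$, and put $a_0^2=\pi Gn^2/e^2$. On a
solution we may write locally ${}^*F=(n/2a_0)\,d\chi$. The field equations
become
\begin{equation}
R_{\mu\nu}=\frac{2}{L^2}g_{\mu\nu}-2\partial_\mu\chi\,\partial_\nu\chi ,
\qquad \nabla^2\chi=0,
\label{eom}
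\end{equation}
and the wormhole is
\begin{equation}
ds^2=dt^2+a^2d\Omega^2,\qquad
\dot a^2=1-\frac{a_0^2}{a^2}-\frac{a^2}{L^2},\qquad
\dot\chi=\frac{a_0}{a^2}.
\label{bg}
\end{equation}
A prime will denote the derivative with respect to conformal time,
$d\tau=dt/a$.

For $L=\infty$ we have $a^2=a_0^2+t^2=a_0^2\cosh^2\tau$ and $R=-2a_0^2/a^4$.
The radial coordinates of the two flat ends are $r=r_0\ee^{\tau}$ and
$\tilde r=r_0\ee^{-\tau}$, where $r_0=a_0/2$.

For finite $L>2a_0$ the scale factor oscillates between $a_-$ and $a_+$, with
$a_+^2+a_-^2=L^2$ and $a_+a_-=a_0L$. Identification after one period gives a
closed wormhole of topology $S^1\times S^2$~\cite{ds}. Its action is
\begin{equation}
I=-\frac1G\oint\dot a^2dt=-\frac{\pi L}{2G}+I_0,\qquad
I_0=\frac{\pi a_0}{G}.
\label{I0}
\end{equation}
Its conformal period is a complete elliptic integral, which for
$a_0/L\to0$ behaves as
\begin{equation}
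\beta=2L\int_{a_-}^{a_+}\frac{da}{\sqrt{(a^2-a_-^2)(a_+^2-a^2)}}
=2\ln\frac{4L}{a_0}+o(1).
\label{beta}
\end{equation}

We now find all linearised solutions at fixed $n$, without imposing any
condition in $t$. They split into polar and axial partial waves, and
$\delta\chi$ belongs to the polar ones. For a polar wave with $l\ge2$ the
gauge is fixed completely by writing
\begin{equation}
ds^2=(1+2\Psi)\,dt^2+A\,d\Omega^2,\qquad A=a^2+w(t)\,Y_l .
\label{gauge}
\end{equation}
The traceless angular part of eq.(\ref{eom}) says that the traceless Hessian
of $\Psi$ on the sphere vanishes. Hence $\Psi=0$. With $\gamma_{ij}$ the unit
metric of the sphere, the Ricci tensor is then
\begin{gather}
R_{ij}=\gamma_{ij}\Big(1-\tfrac12\nabla_\gamma^2\ln A-\tfrac12\ddot A\Big),
\qquad R_{ti}=-\tfrac12\partial_i\partial_t\ln A,\nonumber\\
R_{tt}=-\partial_t^2\ln A-\tfrac12(\partial_t\ln A)^2 .
\end{gather}
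The $ij$ and $ti$ equations give
\begin{equation}
\ddot w=\left[\frac{l(l+1)}{a^2}-\frac{4}{L^2}\right]w,\qquad
\delta\chi=\frac{a^2}{4a_0}\,\partial_t\Big(\frac{w}{a^2}\Big)\,Y_l .
\label{w}
\end{equation}
The $tt$ equation then holds identically, and the equation for $\chi$ follows
from the Bianchi identity. Each polar harmonic with $l\ge2$ therefore carries
exactly two solutions modulo gauge transformations. With $w=a^{1/2}u$ and
$\kappa=l+\frac12$, they obey
\begin{equation}
u''=(\kappa^2+U)\,u,\qquad
U=-\frac34\,\frac{a_0^2}{a^2}-\frac{15}{4}\,\frac{a^2}{L^2}.
\label{hill}
\end{equation}

In all other partial waves every solution is pure gauge. For $l=0$ we set
$\delta g_{tt}=0$, and the linearisation of eq.(\ref{bg}) gives
$\delta a\propto\dot a$, a shift of $t$. For polar $l=1$ there is no
traceless tensor harmonic, so the two gauge functions suffice to reach
eq.(\ref{gauge}) with $\Psi=0$. Two constants of gauge freedom remain. As
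there is no Killing vector in this sector, they account for both solutions of
eq.(\ref{w}). For an axial wave with $l\ge2$ the metric perturbation can be
reduced to a shift vector $N^i=\eta(t)\epsilon^{ij}\partial_jY_l$, and the
$ti$ equation gives $(l-1)(l+2)\eta=0$. For $l=1$ this shift is a time
dependent rotation.

For $L=\infty$ there is a closed equation for $\delta\chi$. By eq.(\ref{w})
the function $f=\dot w$ satisfies $\partial_t(a^2\dot f)=l(l+1)f$, and
$\delta\chi\propto a^2\ddot f\,Y_l$. Differentiating the equation for $f$
twice, we find that $X=a^2\ddot f$ obeys
$\partial_t(a^2\dot X)=[\,l(l+1)-4a_0^2/a^2]X$. In other words,
\begin{equation}
(-\nabla^2+2R)\,\delta\chi=0 .
\label{xi2}
\end{equation}
For $l\ge2$ no nonzero $f$ is linear in $t$. Thus the solutions of
eq.(\ref{xi2}) are in one to one correspondence with the physical
perturbations.

\section{Vertex Operator}

Far from the throat the Maxwell field is dual to a scalar $\phi$ with action
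$\frac12\int(\partial\phi)^2$ and period $e$, and $\chi$ is an imaginary
multiple of $\phi$. The flux is created by $\ee^{iQ\phi}$, where
$Q=2\pi n/e$. The wormhole is represented by an insertion of
$\int d^3x\,d^3y\,V_n(x,y)$, with~\cite{singh,wit}
\begin{equation}
V_n(x,y)=c_n\int dO\;
:\!\exp\big\{iQ[\phi(x)-\phi(y)]+W\big\}\!:\;.
\label{V}
\end{equation}
The rotation $O\in SO(3)$ identifies the frames at the two mouths, and
$\int dO=1$. It is understood whenever a tensor at $x$ is combined with one
at $y$. The colons mean that flat space self-contractions, which are pure
powers of the cutoff, are dropped. As for any vertex operator, $c_n$ and $W$
do not depend on the slowly varying surroundings of the mouths.

Only a few kinds of terms can occur in $W$. Flux conservation allows only
derivatives of $\phi$. The field equations eliminate $\nabla^2\phi$ and the
Ricci tensor, which in three dimensions is the whole curvature. A term
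containing a first derivative of $\phi$ is removed by a shift of $x$ or $y$,
and rotational invariance forbids linear terms. Finally, in units $a_0=1$ the
action is proportional to $I_0$ and $\phi\sim I_0^{1/2}\chi$, so a term with
$k$ fields is of order $I_0^{1-k/2}$. Up to $O(I_0^{-1/2})$, then, $W$ is a
quadratic form in the symmetric traceless derivatives $\partial^{(l)}\phi$ of
order $l\ge2$.

This form is fixed by the linear response of the wormhole, in the way that
tidal couplings of a compact body are fixed~\cite{love}. In view of
eq.(\ref{xi2}) and of section V, we consider any field $S$ obeying
$(-\nabla^2+\xi R)S=0$. Putting $S=a^{-1/2}u(\tau)Y_l$ and $\mu^2=2\xi$, we get
\begin{equation}
u''=\Big[\kappa^2-\big(\mu^2-\tfrac14\big)\,{\rm sech}^2\tau\Big]u .
\label{pt}
\end{equation}
This equation is familiar from static fields on the Ellis
geometry~\cite{ellis}. The solution which decays for $\tau\to\infty$ is
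\begin{equation}
f_\kappa(\tau)=\ee^{-\kappa\tau}\,
{}_2F_1\Big(\tfrac12-\mu,\tfrac12+\mu;1+\kappa;\frac{1}{1+\ee^{2\tau}}\Big).
\end{equation}
The connection formula of Gauss gives
\begin{gather}
T_l\,f_\kappa(-\tau)=f_{-\kappa}(\tau)-(-1)^l\cos\pi\mu\;T_l\,f_\kappa(\tau),
\label{conn}\\
T_l(\mu)=\frac{\Gamma(l+1+\mu)\,\Gamma(l+1-\mu)}
{\Gamma(l+\frac12)\,\Gamma(l+\frac32)} .
\label{T}
\end{gather}

The functions $a^{-1/2}f_{-\kappa}$ and $a^{-1/2}f_{\kappa}$ are $r^l$ and
$r^{-l-1}$ times power series in $a_0^2/r^2$. In the effective theory these
series come from the long range field of $\ee^{iQ\phi}$, which is an
expansion in $GQ^2/r^2$. Since $r^l$ and $r^{-l-1}$ differ by an odd power of
$r$, the two series cannot mix, and no logarithms arise. The coefficients
$S_{l\alpha}$ of $r^lY_{l\alpha}$ and $b_{l\alpha}$ of $r^{-l-1}Y_{l\alpha}$
are therefore unambiguous. Here the $Y_{l\alpha}$ are real orthonormal
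harmonics.

On the second end we use the Cartesian coordinates $-\tilde r\,\hat{\bf n}$,
which have the same orientation as $r\hat{\bf n}$. This multiplies its
coefficients $\tilde S_{l\alpha}$ by $(-1)^l$. Eq.(\ref{conn}) now gives
\begin{equation}
b_{l\alpha}=(-1)^l\,r_0^{2l+1}\,T_l\,
\big(\tilde S_{l\alpha}-\cos\pi\mu\;S_{l\alpha}\big),
\end{equation}
together with the same relation with the ends exchanged. On the other hand,
the multipole expansion of the flat propagator shows that an insertion of
$\ee^W$ produces
$b_{l\alpha}=(2l+1)^{-1}\partial W/\partial S_{l\alpha}$. We integrate this
relation and use
\[
\sum_\alpha S_{l\alpha}\tilde S_{l\alpha}
=\frac{4\pi}{l!\,(2l+1)!!}\;\partial^{(l)}S(x)\cdot\partial^{(l)}S(y).
\]
The contribution of the $l$-th multipole to $W$ is then
\begin{gather}
W_l=(-1)^l\lambda_l\Big\{\partial^{(l)}S(x)\cdot\partial^{(l)}S(y)
-\frac{\cos\pi\mu}{2}\Big[\big(\partial^{(l)}S(x)\big)^2
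+\big(\partial^{(l)}S(y)\big)^2\Big]\Big\},
\label{Wl}\\
\lambda_l=\frac{4\pi\,r_0^{2l+1}\,T_l}{l!\,(2l-1)!!}
=\frac{4\,a_0^{2l+1}\,\Gamma(l+1+\mu)\,\Gamma(l+1-\mu)}
{l!\,(2l+1)!!\,[(2l-1)!!]^2}.
\label{lam}
\end{gather}

For the dual photon $\mu=2$, and each term is a perfect square:
\begin{equation}
W=-\sum_{l\ge2}\frac{2\,(-1)^l\,(l+2)!\,(l-2)!\;a_0^{2l+1}}
{l!\,(2l+1)!!\,[(2l-1)!!]^2}
\Big[\partial^{(l)}\phi(x)-\partial^{(l)}\phi(y)\Big]^2 .
\label{Wphi}
\end{equation}
The first coefficient is $-\frac{8}{45}a_0^5$. Neglecting the fluctuation of
the metric would amount to setting $\mu=0$, and would make it six times too
small.

\section{Normalisation of the Vertex Operator}

For $a_0\ll L$ the closed wormhole is a three-sphere with a handle joining two
antipodal points. Following ref.~\cite{it}, we fix $c_n$ by equating its
partition function to the contribution of the antipodal saddle in the
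effective theory,
\begin{equation}
Z_w\simeq Z_{S^3}\int_{\rm antipodal}d^3x\,d^3y\;\langle V_n(x,y)\rangle .
\label{match}
\end{equation}
Both sides are expanded in $G$ at fixed $a_0$ and $L$, and each order is
compared as $a_0/L\to0$. We divide by orientation preserving
diffeomorphisms. Those which reverse $t$ identify $n$ with $-n$, so each
$n>0$ is counted once on either side. Determinants are defined by their zeta
functions, which in three dimensions introduces no arbitrary scale. We
compute absolute values only.

Let us begin with the right hand side. The one-loop partition function of
gravity on $S^3$ has modulus $(2\pi)^5{\cal S}^{-3}\ee^{\cal S}$, where
${\cal S}=\pi L/2G$; see eq.(1.12) of ref.~\cite{adls}. That of the Maxwell
field is $(e^2L)^{1/2}\ee^{-\zeta(3)/4\pi^2}$~\cite{kpss}. Hence
\begin{equation}
|Z_{S^3}|=2^8\pi^2\,(G/L)^3\,(e^2L)^{1/2}\,
\ee^{-\zeta(3)/4\pi^2}\,\ee^{\pi L/2G}.
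\end{equation}
Up to a constant, the propagator of $\phi$ at angular distance $\theta$ is
$(\pi-\theta)\cot\theta/4\pi^2L$. Its finite part at $\theta=0$ is
$-1/4\pi^2L$. At $\theta=\pi-\delta$ we therefore have
\begin{equation}
\big\langle:\!\ee^{iQ[\phi(x)-\phi(y)]}\!:\big\rangle
=\exp\Big[\frac{n^2}{e^2L}(1-\delta\cot\delta)\Big]
=\exp\Big[\frac{n^2\delta^2}{3e^2L}+\cdots\Big].
\end{equation}
The $x$ integral gives $2\pi^2L^3$, and the Gaussian integral over $y$ has
modulus $L^3(3\pi e^2L/n^2)^{3/2}$. The effects of $W$, and of the
gravitational field of the mouths, carry positive powers of $a_0/L$. So
eq.(\ref{match}) reads
\begin{equation}
|Z_w|\simeq|c_n|\;2^9\pi^4(3\pi)^{3/2}\,\frac{G^3e^4L^5}{n^3}\,
\ee^{-\zeta(3)/4\pi^2}\,\ee^{\pi L/2G}.
\label{rhs}
\end{equation}

We now compute $Z_w$ directly. Let $\Phi$ stand for the fluctuations of the
metric and the vector potential, ${\cal E}$ for the Hessian of the action,
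and $K\epsilon$ for a gauge transformation, so that ${\cal E}K=0$. We use the
de~Donder--Feynman gauge, with gauge function $K^\dagger\Phi$. The adjoint is
taken in the DeWitt metric. The operators
\begin{equation}
\Delta={\cal E}+KK^\dagger,\qquad \Delta_{gh}=K^\dagger K
\end{equation}
are of Laplace type. They satisfy $\Delta K=K\Delta_{gh}$ and
$K^\dagger\Delta=\Delta_{gh}K^\dagger$. Apart from zero modes, the one-loop
factor is $|\det\Delta_{gh}|\,|\det\Delta|^{-1/2}$.

In each partial wave these are matrix operators on a circle, with leading
term $-\partial_t^2$. Let $M$ be the monodromy of such an operator, that is,
the action of one period on the space of all its solutions. If $|\det M|=1$,
the zeta determinant of the operator has modulus $|\det(1-M)|$~\cite{bfk}.
The condition is met here because the Wronskian is conserved.

Take a partial wave in which $K\epsilon=0$ has no nonzero solution. Suppose
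that $\Phi$ has $d$ radial components and $\epsilon$ has $d_g$. The $2d$
dimensional space of solutions of $\Delta\Phi=0$ has the $M$-invariant
subspaces
\begin{equation}
K(\ker\Delta_{gh})\;\subset\;\ker\Delta\cap\ker K^\dagger\;\subset\;\ker\Delta .
\label{filt}
\end{equation}
The first is a copy of $\ker\Delta_{gh}$. The second modulo the first is the
space $P$ of solutions of ${\cal E}\Phi=0$ modulo gauge, because the gauge
condition can always be reached by solving an ordinary differential equation.
The third modulo the second is mapped injectively into $\ker\Delta_{gh}$ by
$K^\dagger$. This map is onto if $2d=4d_g+\dim P$.

The counting is easily checked. We have $(d,d_g)=(5,2)$ for polar $l\ge2$,
$(4,2)$ for polar $l=1$ and for axial $l\ge2$, and $(2,1)$ for the metric at
$l=0$. Section II gave $\dim P=2$ in the first case and $\dim P=0$ in the
others, as required. Consequently
\begin{equation}
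\det(1-M)=\det(1-M_{gh})^2\,\det(1-M_P).
\end{equation}
The ghosts cancel, and the partial wave contributes $|\det(1-M_P)|^{-1/2}$.
Here $M_P$ is the monodromy of eq.(\ref{hill}), whose eigenvalues we call
$\ee^{\pm\omega_l}$. When $P=0$ the contribution is unity.

Two sectors remain, those which contain the symmetries of the background. The
$l=0$ part of the vector potential is a $U(1)$ gauge field on the circle,
with no action. The axial $l=1$ sector contains the shift $\eta$, which is an
$SO(3)$ gauge field on the circle, and two components of the vector
potential. The longitudinal one is removed algebraically by a gauge
transformation. The other can be traded, with unit Jacobian, for the electric
field, whose square is the whole quadratic action of this sector. These
integrals are ultralocal and give unity.

The integral over a gauge field on a circle, divided by the volume of its
gauge group, is the normalised Haar integral over the holonomy. For a
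rotation through $\vartheta\in[0,\pi]$, for instance, the neutral modes leave
$d\vartheta/2\pi$ and the charged ones $4\sin^2(\vartheta/2)$. The holonomy
$O$ multiplies each monodromy by the spin $l$ matrix ${\cal D}_l(O)$, which
does not affect eq.(\ref{filt}). We arrive at
\begin{equation}
|Z_w|=\ee^{\pi L/2G-I_0}\,\exp\Big[-{\sum_{l\ge2}}'\kappa\,\omega_l\Big]
\int dO\prod_{l\ge2}\det\big[1-\ee^{-\omega_l}{\cal D}_l(O)\big]^{-1}.
\label{trace}
\end{equation}
This has the form of the periodic orbit formula of ref.~\cite{dhn}.
Monodromy methods have been applied to other cosmological instantons in
ref.~\cite{bn}.

The primed sum diverges, and its value must be the one dictated by the three
dimensional zeta functions. For either operator write
$\zeta(s)=\sum_l2\kappa\,\zeta_l(s)$, where $\zeta_l$ belongs to the radial
problem. At large $\kappa$ the expansion of the resolvent in symbols gives
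$\zeta_l(s)\sim\sum_jC_j(s)\,\kappa^{1-2s-j}$.

Only even $j$ occur. To see this, use components of definite spin weight
$\sigma$. Angular derivatives change $\sigma$ by one unit, with matrix
elements $[\kappa^2-(\sigma\pm\frac12)^2]^{1/2}$, which are odd series in
$\kappa$. A term of degree $k$ in the symbol thus has parity $(-1)^k$ when
$\kappa$ and the radial momentum are reversed together. Reversing $\kappa$
alone is a conjugation by $(-1)^\sigma$. For odd $j$ the trace of the
resolvent symbol is therefore odd in the radial momentum, and it integrates
to zero.

In particular the term $j=3$, which alone could give a pole of the sum at
$s=0$, is absent. Also $C_j(0)=0$, since $\zeta_l(0)=0$ in one dimension, so
no logarithms of $\kappa$ appear in $d\zeta_l/ds$ at $s=0$. The divergent
terms $j=0,2$ are summed by Hurwitz functions, with
$\zeta_H(-2,\frac12)=\zeta_H(0,\frac12)=0$. Now
$\sum_{l=0}^{N-1}\kappa^2=N^3/3-N/12$ and $\sum_{l=0}^{N-1}1=N$ have no
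constant terms either. Hence $\sum'$ is the constant term in the large $N$
expansion of the sum over $l<N$. For example,
$\sum'_{l\ge2}\kappa^2=-\frac52$.

Next we need $\omega_l$ for $a_0/L\to0$, uniformly in $l$. Put
$u'/u=\kappa+v$ in eq.(\ref{hill}), so that
\begin{equation}
v'+2\kappa v+v^2=U .
\label{ric}
\end{equation}
By eq.(\ref{bg}) we have $-\frac{15}{4}\le U\le0$, while
$\kappa^2\ge\frac{25}{4}$. The strip
$(\kappa^2-\frac{15}{4})^{1/2}\le\kappa+v\le\kappa$ is thus preserved by the
flow, which contracts it. It contains a unique periodic solution, and
$\omega_l=\oint(\kappa+v)\,d\tau$. We integrate eq.(\ref{ric}) over a period,
first as it stands and then after multiplication by $v$. Using
$2\kappa+v\ge\kappa$ and the Schwarz inequality, we get
\begin{equation}
\kappa\,\omega_l=\kappa^2\beta+\frac12\oint U-\frac12\oint v^2,\qquad
\oint v^2\le\frac{1}{\kappa^2}\oint U^2 .
\label{bound}
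\end{equation}

As $a_0/L\to0$ the potential separates into two wells of the form (\ref{pt}).
At the throat $a\to a_0\cosh\tau$, which gives $\mu=1$. At the equator
$a\to L\,{\rm sech}(\tau-\beta/2)$, which gives $\mu=2$. Between the wells
$U$ falls exponentially at a uniform rate, because $(a'/a)^2\ge\frac12$ for
$2a_0\le a\le L/2$. The same is true of $v$, since eq.(\ref{ric}) implies
$|v(\tau)|\le\int_0^\infty\ee^{-\kappa s}|U(\tau-s)|\,ds$. Near each well
$\kappa+v$ tends to the logarithmic derivative of $f_\kappa(-\tau)$, for
which $\int v\,d\tau=-\ln T_l$ by eq.(\ref{conn}). Dominated convergence
gives
\begin{equation}
\omega_l=\kappa\beta-\ln\big[T_l(1)\,T_l(2)\big]+o(1).
\label{om}
\end{equation}

The integrals $\oint U$ and $\oint U^2$ have finite limits, so
eq.(\ref{bound}) allows us to take this limit inside $\sum'$. Moreover
$\omega_l\ge\beta(\kappa^2-\frac{15}{4})^{1/2}$, so the integral over $O$ in
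eq.(\ref{trace}) tends to one. With eq.(\ref{beta}) we obtain
\begin{equation}
|Z_w|\simeq\ee^{\pi L/2G-I_0}\Big(\frac{4L}{a_0}\Big)^5\ee^{H(1)+H(2)},\qquad
H(\mu)={\sum_{l\ge2}}'\kappa\ln T_l(\mu).
\label{Zw}
\end{equation}

To evaluate $H$, consider first $D(\mu)=\sum'_{l\ge0}\kappa\ln|T_l(\mu)|$.
The derivatives $d_l=\partial_\mu\ln T_l$ satisfy
$d_l-d_{l-1}=-2\mu/(l^2-\mu^2)$ and
$d_{N-1}=2\mu/N+\mu/N^2+O(N^{-3})$. Since $2\kappa=(l+1)^2-l^2$, summation by
parts gives
\begin{equation}
\sum_{l=0}^{N-1}\kappa\,d_l=\frac{N^2}{2}d_{N-1}
+\mu\sum_{l=1}^{N-1}\frac{l^2}{l^2-\mu^2}
=2\mu N-\frac{\pi}{2}\mu^2\cot\pi\mu+O(1/N).
\end{equation}
We integrate from $\mu=\frac12$, where every $T_l$ equals one, and find
\begin{gather}
D(\mu)=D_0-\frac{\mu^2}{2}\ln|2\sin\pi\mu|+\int_0^\mu x\ln|2\sin\pi x|\,dx,
\label{D}\\
D_0=\frac{\ln2}{8}-\frac{7\zeta(3)}{16\pi^2}.\nonumber
\end{gather}
We have used the series $\ln|2\sin\pi x|=-\sum_{k\ge1}k^{-1}\cos2\pi kx$. It
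shows that the integral equals $7\zeta(3)/16\pi^2$ at $\mu=\frac12$ and
vanishes at integer $\mu$.

Now $H=D-\frac12\ln|T_0|-\frac32\ln|T_1|$, with $T_0=2\mu/\sin\pi\mu$ and
$T_1=\frac43(1-\mu^2)T_0$. The singularities at $\mu=1,2$ cancel in this
combination, so the expression holds by continuity for $0\le\mu<3$. Its
limits are
\begin{equation}
H(1)=D_0-\ln2+\frac32\ln\frac{3\pi}{16},\qquad H(2)=D_0-9\ln2 .
\end{equation}
Eq.(\ref{Zw}) becomes
\begin{equation}
|Z_w|\simeq\frac{(3\pi)^{3/2}}{64}\,\ee^{2D_0}
\Big(\frac{L}{a_0}\Big)^5\ee^{\pi L/2G-I_0}.
\label{lhs}
\end{equation}
Comparing this with eq.(\ref{rhs}), and using $e^2=\pi Gn^2/a_0^2$, we obtain
at one loop
\begin{equation}
|c_n|=\frac{2^{1/4}\,\ee^{-5\zeta(3)/8\pi^2}}{\pi\,n\,a_0\,(8\pi G)^5}\;
\ee^{-\pi a_0/G}.
\label{cn}
\end{equation}
Equations (\ref{V}), (\ref{Wphi}) and (\ref{cn}) are our main result.

There are three checks. First, the regulator has dropped out. The factor
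$(3\pi)^{3/2}L^5$ came in eq.(\ref{rhs}) from $Z_{S^3}$ and the positions of
the mouths, and in eq.(\ref{lhs}) from the Floquet exponents.

Second, eq.(\ref{cn}) is proportional to
$a_0^{-6}I_0^{9/2}(ne\sqrt G)^{-1/2}\ee^{-I_0}$. This is the dependence
argued for in ref.~\cite{it}, with a factor $I_0^{1/2}$ for each of the nine
moduli.

Third, the integrand of eq.(\ref{trace}) contains the term
$\ee^{-\omega_l}\,{\rm tr}\,{\cal D}_l(O)$. In the effective theory it must
arise by contracting the cross term of $W$ between antipodal points. A free
$\phi$ on the sphere obeys eq.(\ref{pt}) with $\mu=1$, and the distance from
a pole is $2L\ee^{-|\tau|}$. The contraction of $\phi_{l\alpha}$ with
$\tilde\phi_{l\alpha}$ is therefore $(-1)^lT_l(1)/[(2l+1)(2L)^{2l+1}]$. Their
coefficient in $W$ is $(-1)^l(2l+1)r_0^{2l+1}T_l(2)$. The product is
$(a_0/4L)^{2l+1}T_l(1)T_l(2)$, in agreement with eq.(\ref{om}) for every
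$l\ge2$.

\section{Matter Field Sector}

Consider first a neutral massless scalar $S$ with curvature coupling
$\xi<\frac12$. At $\xi=\frac12$ the amplitude $T_0$ has a pole, and beyond it
the field has a negative mode. Since $S$ is free, all its correlation
functions follow from its linear response. The integrand of eq.(\ref{V}) is
thus multiplied by
\begin{equation}
{\cal N}(\mu)\,:\!\exp\sum_{l\ge0}W_l\!:\;,
\label{VS}
\end{equation}
with $W_l$ given by eq.(\ref{Wl}). For conformal coupling $\mu=\frac12$, and
$W_0=4\pi r_0S(x)S(y)$ is the result of ref.~\cite{singh}. For minimal
coupling $W_0=-2a_0[S(x)-S(y)]^2$, which respects the shift symmetry.

To find ${\cal N}$ we give the field the squared mass $6(\frac18-\xi)/L^2$,
which disappears with the regulator. On the sphere the field is then
conformal. Its partition function there is $\ee^{-F_s}$, with
$F_s=\frac18\ln2-3\zeta(3)/16\pi^2$~\cite{kps}. On the closed wormhole it
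obeys $u''=(\kappa^2+U)u$ with the single well
$U=-(\mu^2-\frac14)a_0^2/a^2$. For $l\ge1$ the sum $\kappa^2+U$ is positive,
and the estimates of section IV give $\omega_l=\kappa\beta-\ln T_l+o(1)$. The
same holds for $l=0$, where by eq.(\ref{conn}) the trace of the monodromy is
$\ee^{\beta/2}[1/T_0+o(1)]$. As $\sum'_{l\ge0}\kappa^2=0$, the partition
function tends to $\ee^{D(\mu)}$, whence
\begin{equation}
{\cal N}(\mu)=\exp\Big[\frac{\ln2}{8}-\frac{3\zeta(3)}{16\pi^2}
-\frac\pi2\int_{1/2}^{\mu}x^2\cot\pi x\,dx\Big].
\label{N}
\end{equation}

Now let the scalar have a mass $m$. This adds $m^2a^2$ to the bracket in
eq.(\ref{pt}). Since $a=r+r_0^2/r$, the equation becomes
\begin{gather}
u''=(\nu^2+m^2r^2+{\cal V})\,u,\qquad \nu^2=\kappa^2+2m^2r_0^2,\\
{\cal V}=m^2r_0^2\,\ee^{-2\tau}-\big(\mu^2-\tfrac14\big)\,{\rm sech}^2\tau .
\nonumber
\end{gather}
For $\tau\ge0$ we write the decaying solution as $u=u_0h$, where
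\begin{equation}
u_0=\frac{2}{\Gamma(\kappa)}\Big(\frac{mr_0}{2}\Big)^{\kappa}K_\nu(mr)
\end{equation}
and $h\to1$ at infinity. With $K_\kappa$ in place of $K_\nu$, this is the
flat space field of the operator $\partial^{(l)}S$, scaled to behave as
$\ee^{-\kappa\tau}$ at small $r$. Since $K_\nu/K_\kappa\to1$ at large $r$,
the solution $u$ has the same asymptotic amplitude as that field. The
function $h$ satisfies
\begin{equation}
h(\tau)=1+\int_\tau^\infty d\tau_1
\left[\int_\tau^{\tau_1}\frac{u_0(\tau_1)^2}{u_0(s)^2}\,ds\right]
{\cal V}(\tau_1)\,h(\tau_1).
\label{volt}
\end{equation}
The identity $z\,dK_\nu/dz=-\nu K_\nu-zK_{\nu-1}$ gives $u_0'/u_0\le-\nu$, so
the bracket lies between $0$ and $1/2\nu$. The $j$-th iterate is therefore
bounded by $B^j/j!$, with $B=(\frac12m^2r_0^2+|\mu^2-\frac14|)/2\nu$, and the
series converges for every mass.

The solution which decays on the other end is $u(-\tau)$, and the Wronskian
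of the two is $-2u(0)u'(0)$. In each partial wave, the propagator between the
two ends is the product of these solutions divided by their Wronskian. It
factorises exactly, just as it does for $m=0$. The coupling between the
mouths is thus the first term of eq.(\ref{Wl}), with $T_l$ in eq.(\ref{lam})
replaced by
\begin{equation}
T_l(\mu,m)=-\frac{\kappa}{u(0)\,u'(0)} .
\label{Tm}
\end{equation}
For $ma_0\to0$ we have $u_0\to\ee^{-\kappa\tau}$, and dominated convergence
in eq.(\ref{volt}) gives $T_l(\mu,m)\to T_l(\mu)$. A light field therefore
has the massless coefficients at leading order, even when it is observed
beyond its Compton wavelength.

Finally we take a neutral spinor with Lagrangian
$\bar\psi(\gamma\cdot\nabla+m)\psi$. For $m=0$ the flat propagator is
${\cal G}(z)=\gamma\cdot z/4\pi|z|^3$. Conformal invariance relates the two
ends through $\tilde z=-r_0^2z/|z|^2$, under which $\psi$ and $\bar\psi$ are
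multiplied by $|z|\,\gamma\cdot z/r_0^2$. The propagator between the ends is
accordingly
\begin{equation}
\langle\psi(z_1)\bar\psi(\tilde z_2)\rangle
=4\pi r_0^2\;{\cal G}(z_1-z_2)\,{\cal G}(-\tilde z_2),
\end{equation}
apart from conformal factors which tend to one. The propagator in the reverse
direction has the same form with the opposite sign.

We expand the first factor in powers of $z_2$. Against a $\gamma$-traceless
tensor, $\partial^{(l)}{\cal G}(z-\tilde z_2)$ at $z=0$ equals
$(2l+1)!!\,(-z_2/r_0^2)^{\otimes l}\,{\cal G}(-\tilde z_2)$. The vertex
operator thus acquires the factor $:\!\exp W_F\!:$, with
\begin{equation}
W_F=\sum_{l\ge0}\frac{4\pi(-1)^l\,r_0^{2l+2}\,T^F_l}{l!\,(2l+1)!!}
\Big[\partial^{(l)}\bar\psi(x)\cdot\partial^{(l)}\psi(y)
-\partial^{(l)}\bar\psi(y)\cdot\partial^{(l)}\psi(x)\Big]
\label{WF}
\end{equation}
and $T_l^F=1$. Here the derivatives are projected on spin $l+\frac12$, and
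$O$ is lifted to $SU(2)$. Averaging the second order term with $l=0$ over $O$
gives $8\pi^2r_0^4\,\bar\psi\psi(x)\,\bar\psi\psi(y)$, together with terms
which transfer two units of fermion number. The former is the coupling found
in ref.~\cite{singh}, where the propagator is defined with a factor $-i$ and
the sign is consequently reversed.

With a mass, the two radial components of $a\psi$ at angular momentum
$l+\frac12$ obey
\begin{equation}
p'=-kp-ma\,q,\qquad q'=kq-ma\,p,\qquad k=l+1 .
\end{equation}
In flat space $a=r$, and the decaying solution is
\begin{equation}
(p_0,q_0)=\frac{2^{1/2-k}(mr_0)^k}{\Gamma(k+\frac12)}\,\sqrt{mr}\,
\big(K_{k+1/2}(mr),\,K_{k-1/2}(mr)\big).
\end{equation}
We construct $(p,q)$ from it by iteration in $m(a-r)=mr_0\ee^{-\tau}$.

The matrix which carries flat solutions from $\tau_1$ back to $\tau<\tau_1$
has non-negative entries. Its column sums obey
$\partial_{\tau_1}(\alpha_1-\alpha_2)
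=k(\alpha_1+\alpha_2)-mr(\alpha_1-\alpha_2)$, so that $\alpha_2\le\alpha_1$.
Applying the matrix to $(p_0,q_0)$, for which $q_0\le p_0$, gives
$\alpha_1\le2p_0(\tau)/p_0(\tau_1)$. For $\tau\ge0$ the $j$-th iterate is
hence bounded by $2p_0(\tau)(ma_0)^j/j!$, and this series also converges for
every mass.

The solution which decays on the other end is $(q(-\tau),-p(-\tau))$. The
propagator between the ends again factorises. Dividing by the Wronskian, we
find that the coupling between the mouths is eq.(\ref{WF}) with
\begin{equation}
T_l^F=\frac{1}{p(0)^2+q(0)^2}=1+O(ma_0).
\label{TF}
\end{equation}

\section{Conclusion and Discussion}

We have obtained the vertex operator of the magnetic wormhole, with gravity
dynamical, up to terms in its exponent which vanish for $a_0\gg G$. The
derivative couplings, eq.(\ref{Wphi}), follow from the exact solution of the
perturbation equations in section II. The normalisation, eq.(\ref{cn}),
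follows from the covariant determinant evaluated in section IV. In three
dimensions it confirms the scaling proposed in ref.~\cite{it} without the
rule assumed there, and it supplies the missing coefficient. In section V the
couplings of ref.~\cite{singh} were extended to all multipoles, to
non-conformal scalars and to massive fields.

Our calculation fixes the modulus of $c_n$. Its phase depends on the
prescription for negative modes, and the numerical count in ref.~\cite{it} is
consistent with $c_n>0$. Whether the saddle contributes for a given contour
and boundary condition is a separate question~\cite{contour}, which we have
not addressed. For massive fields we have found the coupling between the
mouths, but not the terms localised at one mouth or the determinant.

The cancellation of gauge and ghost monodromies does not depend on the
dimension in an essential way. It may therefore be useful for the four
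dimensional axionic wormhole, where gravitons and a logarithmic divergence
must also be included.

\end{document}
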